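\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DC}{\mathtt{DC}}
\newcommand{\DCmu}{\mathtt{DC}\mu\nu}
\newcommand{\DCtwo}{\mathtt{DC}2}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Inl}{\mathtt{inl}}
\newcommand{\Inr}{\mathtt{inr}}
\newcommand{\Fst}{\mathtt{fst}}
\newcommand{\Snd}{\mathtt{snd}}
\newcommand{\Not}{\mathtt{not}}
\newcommand{\In}{\mathtt{in}}
\newcommand{\Out}{\mathtt{out}}
\newcommand{\Itr}{\mathtt{itr}}
\newcommand{\Coitr}{\mathtt{coitr}}
\newcommand{\Mono}{\mathtt{mono}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\red}{\longrightarrow}
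\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\,(\mathit{#1})}
\newcommand{\tj}[2]{\Gamma\vdash\Delta\mid #1:#2}
\newcommand{\cj}[2]{#1:#2\mid\Gamma\vdash\Delta}

\title[Strong Normalization for Dual Calculi]
{A Direct Proof of Strong Normalization for Dual Calculi with
Inductive and Coinductive Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classical logic, Dual calculus, Inductive types,
Coinductive types, Strong normalization, Reducibility}

\begin{document}

\begin{abstract}
This paper gives a short direct proof that Kimura and Tatsuta's
non-deterministic dual calculus with inductive and coinductive types is
strongly normalizing. The original proof passes through two other calculi
and ends with Parigot's theorem on the second-order symmetric lambda
calculus. The present proof uses no translation and assumes no
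normalization theorem. It interprets an inductive type by its iterators and
a coinductive type by its coiterators, so that reducibility candidates need
not be ordered and types need not be interpreted monotonically. The paper
then applies the same interpretation to the second-order dual calculus and
to the call-by-value and call-by-name systems.
\end{abstract}

\maketitle

\section{Introduction}

Wadler's dual calculus $\DC$ \cite{Wadler} assigns programs to classical
sequent proofs in such a way that terms and coterms are mirror images.
Kimura and Tatsuta \cite{KT} added inductive types $\mu X.A$ and coinductive
types $\nu X.A$ to it and obtained the system $\DCmu$. These types may be
nested and interleaved, and $X$ need only be positive in $A$, not strictly
positive. The main theorem of \cite{KT} is that $\DCmu$ is strongly
normalizing, with no restriction on the reduction strategy.

The theorem has two difficulties. First, a cut $(S).\alpha\bullet x.(T)$ can
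be reduced towards either side, so the reducible terms and the reducible
coterms of a type depend on each other. Second, the reduction of an iterator
calls an operator $\Mono$, which is defined by recursion on a type and
creates new iterators and coiterators.

The proof in \cite[Sections 5 and 6]{KT} encodes $\DCmu$ in a second-order
dual calculus $\DCtwo$. The encoding contains $\Mono$, so it is defined and
verified by induction on a special degree of expressions. A second
translation leads from $\DCtwo$ to the second-order symmetric lambda
calculus, and the proof ends with Parigot's reducibility theorem
\cite{Parigot}, extended to $\eta$-rules. We know of no other proof for
$\DCmu$.

This paper replaces that chain by one reducibility argument, which takes up
Sections~\ref{sec:cand} and~\ref{sec:sn}. The only result it assumes is the
Knaster--Tarski theorem that a monotone map on a power set has a least fixed
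point. Three choices keep it short. First, a candidate is just a pair of sets
that validates the typing rules without connectives. It need not be closed
under reduction. Second, $\mu X.A$ is generated by its iterators, with
arbitrary candidates as invariants, and dually for $\nu X.A$. So we need no
lattice of candidates, no monotonicity lemma for types, and no fixed point of
a type operator. Third, the interpretation ignores type annotations. This
lets us treat $\Mono$, $\In$ and $\Out$ together by an ordinary induction on
a type.

Our results are new proofs of (1) strong normalization of $\DCmu$, (2) strong
normalization of $\DCtwo$, and (3) strong normalization of the call-by-value
and call-by-name $\DCmu$. The proof of (1) does not depend on the other two.

Reducibility candidates are due to Girard (see \cite{GLT}). Barbanera and
Berardi \cite{BB} resolved the first difficulty above by a fixed point
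construction, which was later used in \cite{Parigot,DGLL}. David and Nour
\cite{DN} explained why the usual candidates fail for a symmetric calculus.
Our Section~\ref{sec:cand} is a version of Barbanera and Berardi's
construction, close to the saturated pairs of Lengrand and Miquel \cite{LM},
and we do not claim it as new.

The closest direct proof is that of Devesas Campos and Fiore \cite{CF}, who
use a complete lattice of orthogonal pairs to normalize a dual calculus with
Mendler-style (co)iterators. That calculus has different rules and no
operator $\Mono$. Downen, Johnson-Freyd and Ariola \cite{DJA} gave a uniform
model for many strategies, and Downen and Ariola \cite{DA} proved termination
of a classical machine with numbers and streams by means of fixed points of
candidates.

Interpreting an inductive type by its eliminations is the semantic form of
the second-order encoding. In intuitionistic settings this idea appears in
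Matthes's thesis \cite{Matthes} and in the cut elimination proof of Tiu and
Momigliano \cite{TM}. Baelde \cite{Baelde} mentions the possibility for
linear logic, but proves weak normalization with fixed points of candidates.
Our contribution is to combine this idea with symmetric candidates, and to
show that the verification for $\DCmu$ then comes down to one induction
(Lemma~\ref{lem:main}).

Section~\ref{sec:calc} recalls $\DCmu$. Section~\ref{sec:cand} constructs
candidates, and Section~\ref{sec:sn} proves the main theorem.
Section~\ref{sec:two} treats $\DCtwo$, and Section~\ref{sec:cbv} treats
call-by-value and call-by-name.

\section{The Dual Calculus $\DCmu$ with Inductive and Coinductive Types}
\label{sec:calc}

The definitions in this section are those of \cite{KT}. Bound names are
renamed whenever necessary, and substitution avoids capture.

\begin{defi}[Types and expressions]
Types $A,B,C,D,E$, terms $M,N$, coterms $K,L$ and statements $S,T$ are
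generated by
\begin{align*}
A &::= X \mid A\land A \mid A\lor A \mid \neg A \mid \mu X.A \mid \nu X.A,\\
M &::= x \mid \ang{M,M} \mid \ang{M}\Inl \mid \ang{M}\Inr \mid [K]\Not
  \mid (S).\alpha \mid \In^{\mu X.A}\ang{M} \mid \Coitr^A_x\ang{M,M},\\
K &::= \alpha \mid [K,K] \mid \Fst[K] \mid \Snd[K] \mid \Not\ang{M}
  \mid x.(S) \mid \Out^{\nu X.A}[K] \mid \Itr^A_\alpha[K,K],\\
S &::= M\bullet K.
\end{align*}
We write $X\in\Pos(A)$ if every free occurrence of $X$ in $A$ is under an
even number of negations, and $X\in\Neg(A)$ if every one is under an odd
number. The types $\mu X.A$ and $\nu X.A$ require $X\in\Pos(A)$. An
\emph{expression} is a term, a coterm or a statement. We call $(S).\alpha$
and $x.(S)$ \emph{abstractions}; they bind the covariable $\alpha$ and the
variable $x$. The subscripts of $\Coitr$ and $\Itr$ are bound in the first
argument only. The typing rules are in Figure~\ref{fig:rules}.
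\end{defi}

\begin{figure}[t]
\small
\[
\begin{array}{c@{\qquad}c}
\rl{AxR}{}{\Gamma,x:A\vdash\Delta\mid x:A} &
\rl{AxL}{}{\alpha:A\mid\Gamma\vdash\Delta,\alpha:A}\\[12pt]
\rl{IR}{\Gamma\mid S\vdash\Delta,\alpha:A}{\tj{(S).\alpha}{A}} &
\rl{IL}{\Gamma,x:A\mid S\vdash\Delta}{\cj{x.(S)}{A}}\\[12pt]
\multicolumn{2}{c}{
\rl{Cut}{\tj{M}{A}\quad\cj{K}{A}}{\Gamma\mid M\bullet K\vdash\Delta}}\\[12pt]
\rl{\land R}{\tj{M}{A}\quad\tj{N}{B}}{\tj{\ang{M,N}}{A\land B}} &
\rl{\lor L}{\cj{K}{A}\quad\cj{L}{B}}{\cj{[K,L]}{A\lor B}}\\[12pt]
\rl{\lor R1}{\tj{M}{A}}{\tj{\ang{M}\Inl}{A\lor B}} &
\rl{\land L1}{\cj{K}{A}}{\cj{\Fst[K]}{A\land B}}\\[12pt]
\rl{\lor R2}{\tj{M}{B}}{\tj{\ang{M}\Inr}{A\lor B}} &
\rl{\land L2}{\cj{K}{B}}{\cj{\Snd[K]}{A\land B}}\\[12pt]
\rl{\neg R}{\cj{K}{A}}{\tj{[K]\Not}{\neg A}} &
\rl{\neg L}{\tj{M}{A}}{\cj{\Not\ang{M}}{\neg A}}\\[12pt]
\rl{\mu R}{\tj{M}{A[\mu X.A/X]}}{\tj{\In^{\mu X.A}\ang{M}}{\mu X.A}} &
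\rl{\nu L}{\cj{K}{A[\nu X.A/X]}}{\cj{\Out^{\nu X.A}[K]}{\nu X.A}}\\[12pt]
\multicolumn{2}{c}{
\rl{\nu R}{\Gamma,x:B\vdash\Delta\mid M:A[B/X]\quad\tj{N}{B}}
{\tj{\Coitr^B_x\ang{M,N}}{\nu X.A}}}\\[12pt]
\multicolumn{2}{c}{
\rl{\mu L}{K:A[B/X]\mid\Gamma\vdash\Delta,\alpha:B\quad\cj{L}{B}}
{\cj{\Itr^B_\alpha[K,L]}{\mu X.A}}}
\end{array}
\]
\caption{Typing rules of $\DCmu$}\label{fig:rules}
\end{figure}

The \emph{duality} $(-)^\circ$ exchanges $\land$ with $\lor$ and $\mu$ with
$\nu$ in types, including annotations. It exchanges each term constructor
with the coterm constructor in the same position of the grammar, and it sends
$M\bullet K$ to $K^\circ\bullet M^\circ$. It is an involution that exchanges
the left and right typing rules.

\begin{defi}[The operator $\Mono$]\label{def:mono}
A \emph{map} $f$ is a term with a bound variable, written $x.M$, or a coterm
with a bound covariable, written $\alpha.K$. Let $X$ be free in neither $A$
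nor $B$, and let $f=x.M$. The term $\Mono^{X.C}_{A,B,f}\{N\}$, abbreviated
here to $m^C\{N\}$, is $N$ if $X$ is not free in $C$. Otherwise it is given by
\begin{align*}
m^{X}\{N\} &= (N\bullet x.(M\bullet\alpha)).\alpha,\\
m^{D_1\land D_2}\{N\} &= \ang{\,m^{D_1}\{(N\bullet\Fst[\alpha]).\alpha\},\
   m^{D_2}\{(N\bullet\Snd[\beta]).\beta\}\,},\\
m^{D_1\lor D_2}\{N\} &= (N\bullet[\,y.(\ang{m^{D_1}\{y\}}\Inl\bullet\gamma),\
   z.(\ang{m^{D_2}\{z\}}\Inr\bullet\gamma)\,]).\gamma,\\
m^{\neg D}\{N\} &= [\,z.(N\bullet\Not\ang{\Mono^{X.D}_{B,A,f}\{z\}})\,]\Not,\\
m^{\mu Y.D}\{N\} &= (N\bullet\Itr^E_\alpha[\,z.(\In^E\ang{m^{D[E/Y]}\{z\}}
   \bullet\alpha),\ \beta\,]).\beta, && E=\mu Y.D[B/X],\\
m^{\nu Y.D}\{N\} &= \Coitr^E_z\ang{\,m^{D[E/Y]}\{(z\bullet\Out^E[\alpha]).\alpha\},
   \ N\,}, && E=\nu Y.D[A/X],
\end{align*}
where the newly bound names are fresh. Since $X$ is not free in $E$, each
recursive call decreases the number of subformula occurrences in which $X$ is
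free. For $f=\alpha.K$, the coterm $\Mono^{X.C}_{A,B,f}\{L\}$ is
$(\Mono^{X.C^\circ}_{B^\circ,A^\circ,f^\circ}\{L^\circ\})^\circ$, where
$f^\circ=\alpha^\circ.K^\circ$.
\end{defi}

\begin{defi}[Reduction]\label{def:red}
The relation $\red$ applies one of the following rules anywhere in an
expression.
\[
\begin{array}{ll@{\qquad}ll}
(\beta\land_1) & \ang{M,N}\bullet\Fst[K]\red M\bullet K &
(\beta\lor_1) & \ang{M}\Inl\bullet[K,L]\red M\bullet K\\
(\beta\land_2) & \ang{M,N}\bullet\Snd[K]\red N\bullet K &
(\beta\lor_2) & \ang{M}\Inr\bullet[K,L]\red M\bullet L\\
(\beta R) & (S).\alpha\bullet K\red S[K/\alpha] &
(\beta L) & M\bullet x.(S)\red S[M/x]\\
(\eta R) & (M\bullet\alpha).\alpha\red M &
(\eta L) & x.(x\bullet K)\red K\\
(\beta\neg) & [K]\Not\bullet\Not\ang{M}\red M\bullet K
\end{array}
\]
\[
\begin{array}{lll}
(\beta\mu) & \In^{\mu X.C}\ang{M}\bullet\Itr^A_\alpha[K,L]\red
 (M\bullet\Mono^{X.C}_{\mu X.C,A,f}\{K\}).\alpha\bullet L, &
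 f=\beta.\Itr^A_\alpha[K,\beta],\\[3pt]
(\beta\nu) & \Coitr^A_x\ang{M,N}\bullet\Out^{\nu X.C}[K]\red
 N\bullet x.(\Mono^{X.C}_{A,\nu X.C,f}\{M\}\bullet K), &
 f=z.\Coitr^A_x\ang{M,z}.
\end{array}
\]
In $(\eta R)$ and $(\beta\mu)$, $\alpha$ is not free in $M$. In $(\eta L)$
and $(\beta\nu)$, $x$ is not free in $K$. The names $\beta$ and $z$ are
fresh. A \emph{root reduct} of a statement is the result of applying a rule
to the whole statement. We write $\SN$ for the set of expressions, typable or
not, from which no infinite reduction sequence starts.
\end{defi}

The clauses for $\Mono$ only place copies of $M$ and $N$ in a context and
never inspect them. Hence $\Mono$ commutes with the substitution of terms and
coterms, and a step in $M$ or $N$ induces zero or more steps in
$\Mono^{X.C}_{A,B,x.M}\{N\}$. The same holds for coterms. It follows that
$\red$ is closed under substitution.

A term or coterm is in $\SN$ if its immediate subexpressions are. Indeed, a
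reduction sequence stays inside them until an $\eta$-step returns a
subexpression of one of their reducts. We use these facts without further
mention.

\section{Reducibility Candidates}\label{sec:cand}

This section does not involve the typing of expressions. We first show that
a cut can be tested at its root.

\begin{lem}[Expansion]\label{lem:exp}
If $M$, $K$ and all root reducts of $M\bullet K$ are in $\SN$, then so is
$M\bullet K$.
\end{lem}

\begin{proof}
We use well-founded induction on the reduction of the pair $(M,K)$ and show
that every one-step reduct of $M\bullet K$ is in $\SN$. Root reducts are
covered by the assumption. Suppose $M\red M'$.

If the step is $(\eta R)$ applied to $M$ itself, then
$M=(M'\bullet\alpha).\alpha$, and $M'\bullet K$ is a root reduct of
$M\bullet K$ by $(\beta R)$.

Otherwise $M'$ has the same outermost constructor and annotation as $M$. Any
rule that applies at the root of $M'\bullet K$ then applies at the root of
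$M\bullet K$, and the result for $M\bullet K$ reduces to the result for
$M'\bullet K$ in zero or more steps. So all root reducts of $M'\bullet K$ are
in $\SN$, and the induction hypothesis applies.

A step in $K$ is treated dually.
\end{proof}

\begin{defi}[Candidates]\label{def:cand}
A \emph{candidate} $P$ consists of a set $P^+$ of terms and a set $P^-$ of
coterms with the following properties.
\begin{enumerate}[(Cut)]
\item[(Ax)] $P^+$ contains all variables, and $P^-$ contains all covariables.
\item[(Cut)] If $M\in P^+$ and $K\in P^-$, then $M\bullet K\in\SN$.
\item[(IR)] If $S[K/\alpha]\in\SN$ for all $K\in P^-$, then
$(S).\alpha\in P^+$.
\item[(IL)] If $S[M/x]\in\SN$ for all $M\in P^+$, then $x.(S)\in P^-$.
\end{enumerate}
\end{defi}

By (Ax) and (Cut), both parts of a candidate are contained in $\SN$.

\begin{lem}[Completion]\label{lem:comp}
Let $\cV\subseteq\SN$ be a set of terms and $\cW\subseteq\SN$ a set of
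coterms, neither containing an abstraction. Suppose $M\bullet K\in\SN$ for
all $M\in\cV$ and $K\in\cW$. Then there is a candidate $P$ with
$\cV\subseteq P^+$ and $\cW\subseteq P^-$.
\end{lem}

\begin{proof}
For a set $\mathcal K$ of coterms and a set $\mathcal M$ of terms, put
\begin{align*}
t(\mathcal K)&=\{\text{variables}\}\cup\cV\cup
 \{(S).\alpha \mid S[K/\alpha]\in\SN\text{ for all }K\in\mathcal K\},\\
c(\mathcal M)&=\{\text{covariables}\}\cup\cW\cup
 \{x.(S) \mid S[M/x]\in\SN\text{ for all }M\in\mathcal M\}.
\end{align*}
Both operations reverse inclusion, so $t\circ c$ is monotone. Let $P^+$ be
its least fixed point and let $P^-=c(P^+)$. Then $P^+=t(P^-)$, and (Ax), (IR)
and (IL) hold. If $(S).\alpha\in P^+$, then $S=S[\alpha/\alpha]\in\SN$. Hence
$P^+\subseteq\SN$, and dually $P^-\subseteq\SN$.

For (Cut), let $M\in P^+$ and $K\in P^-$. A root reduct of $M\bullet K$ by
$(\beta R)$ or $(\beta L)$ is in $\SN$ by the definition of $t$ or $c$. Any
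other rule can apply at the root only if $M\in\cV$ and $K\in\cW$, and then
$M\bullet K\in\SN$ by assumption. Lemma~\ref{lem:exp} finishes the proof.
\end{proof}

We call the candidate constructed here the \emph{completion} of $(\cV,\cW)$.
Taking $\cV=\cW=\emptyset$ shows that candidates exist.

\section{Strong Normalization of $\DCmu$}\label{sec:sn}

We now interpret types by candidates. For a map $f$ and candidates $P,Q$, the
notation $f:P\to Q$ has the following meaning:
\begin{align*}
x.M:P\to Q &\quad\text{if}\quad M[N/x]\in Q^+\text{ for all }N\in P^+,\\
\alpha.K:P\to Q &\quad\text{if}\quad K[L/\alpha]\in P^-\text{ for all }L\in Q^-.
\end{align*}
By (Ax), the body $M$ or $K$ of such a map is in $\SN$.

\begin{defi}[Interpretation]\label{def:int}
An \emph{environment} $\rho$ assigns a candidate to each type variable. The
candidate $\sem{C}\rho$ is defined by recursion on $C$. We put
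$\sem{X}\rho=\rho(X)$. For any other type we take the completion of the pair
$(\cV,\cW)$ below, where $P=\sem{A}\rho$, $Q=\sem{B}\rho$ and
$\Phi(R)=\sem{A}\rho[X\mapsto R]$.
\[
\begin{array}{l@{\qquad}l}
A\land B & \cV=\{\ang{M,N}\mid M\in P^+,\ N\in Q^+\}\\
 & \cW=\{\Fst[K]\mid K\in P^-\}\cup\{\Snd[L]\mid L\in Q^-\}\\[5pt]
A\lor B & \cV=\{\ang{M}\Inl\mid M\in P^+\}\cup\{\ang{N}\Inr\mid N\in Q^+\}\\
 & \cW=\{[K,L]\mid K\in P^-,\ L\in Q^-\}\\[5pt]
\neg A & \cV=\{[K]\Not\mid K\in P^-\}\\
 & \cW=\{\Not\ang{M}\mid M\in P^+\}\\[5pt]
\mu X.A & \cW=\{\Itr^E_\alpha[K,L]\mid \alpha.K:\Phi(R)\to R
   \text{ and }L\in R^-\text{ for some candidate }R\}\\
 & \cV=\{\In^E\ang{M}\in\SN\mid \In^E\ang{M}\bullet K\in\SN
   \text{ for all }K\in\cW\}\\[5pt]
\nu X.A & \cV=\{\Coitr^E_x\ang{M,N}\mid x.M:R\to\Phi(R)
   \text{ and }N\in R^+\text{ for some candidate }R\}\\
 & \cW=\{\Out^E[K]\in\SN\mid M\bullet\Out^E[K]\in\SN
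   \text{ for all }M\in\cV\}
\end{array}
\]
Here $E$ ranges over \emph{all} annotations allowed by the grammar. We call
$R$ an \emph{invariant} of the iterator or coiterator.
\end{defi}

The quantification over $R$ is not circular, since candidates were defined
without types. Each pair satisfies the assumptions of Lemma~\ref{lem:comp}.
Its members are in $\SN$, by definition or because their immediate
subexpressions are. For $\mu$ and $\nu$ the cuts are in $\SN$ by definition.
For the other connectives they are in $\SN$ by Lemma~\ref{lem:exp}, since the
only root reduct is a cut between the two parts of $P$ or of $Q$.

Each pair is determined by $P$ and $Q$, or by the function $\Phi$. Induction
on $A$ therefore shows that $\sem{A}\rho$ depends only on the values of
$\rho$ at the free variables of $A$, and that
\begin{equation}\label{eq:subst}
\sem{A[B/X]}\rho=\sem{A}\rho[X\mapsto\sem{B}\rho].
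\end{equation}
Apart from these two facts, we use only that $\sem{C}\rho$ is a candidate
containing the listed $\cV$ and $\cW$. All these properties, as well as
reduction and $\Mono$, are invariant under applying $(-)^\circ$, exchanging
$+$ with $-$, and reversing the arrows $P\to Q$. So every argument below has
a valid dual.

It remains to show that $\In$ and $\Out$ respect the interpretation. Since
$\Mono$ substitutes types into annotations, we prove this for substituted
annotations too. An \emph{$X$-instance} of $C$ is a type $C\sigma$, where
$\sigma$ simultaneously replaces some variables other than $X$ by types in
which $X$ is not free. In the next lemma the instance appears only in the
syntax. The candidates are computed from $C$ itself.

\begin{lem}\label{lem:main}
Let $C'$ be an $X$-instance of $C$, let $\rho$ be an environment, and put
$\Phi(P)=\sem{C}\rho[X\mapsto P]$ for each candidate $P$.
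\begin{enumerate}[\rm(1)]
\item Suppose that $X\in\Pos(C)$ and $f:P\to Q$, or that $X\in\Neg(C)$ and
$f:Q\to P$. Let $A$ and $B$ be any types in which $X$ is not free.
\begin{enumerate}
\item[\rm(1a)] If $f=x.M$ and $N\in\Phi(P)^+$, then
$\Mono^{X.C'}_{A,B,f}\{N\}\in\Phi(Q)^+$.
\item[\rm(1b)] If $f=\alpha.K$ and $L\in\Phi(Q)^-$, then
$\Mono^{X.C'}_{A,B,f}\{L\}\in\Phi(P)^-$.
\end{enumerate}
\item Suppose that $X\in\Pos(C)$.
\begin{enumerate}
\item[\rm(2a)] If $Q=\sem{\nu X.C}\rho$ and $K\in\Phi(Q)^-$, then
$\Out^{\nu X.C'}[K]\in Q^-$.
\item[\rm(2b)] If $Q=\sem{\mu X.C}\rho$ and $M\in\Phi(Q)^+$, then
$\In^{\mu X.C'}\ang{M}\in Q^+$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the size of $C$, for all choices of the other data. At
each size we prove (1) first and then (2).

\medskip\noindent
\emph{Claim} (1). We prove (1a), of which (1b) is the dual. If $X$ is not
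free in $C$, then the term in question is $N$, and $\Phi(P)=\Phi(Q)$.
Otherwise $C'=C\sigma$ falls under the same clause of
Definition~\ref{def:mono} as $C$. We write $m\{-\}$, or $m_1\{-\}$ and
$m_2\{-\}$, for the recursive calls in that clause. For an immediate
subformula $D_i$ of $C$ we put $\Phi_i(-)=\sem{D_i}\rho[X\mapsto -]$.

\smallskip
The case of $X$. As $X\notin\Neg(X)$, we have $x.M:P\to Q$. Let $K\in Q^-$.
For all $N'\in P^+$ we have $M[N'/x]\bullet K\in\SN$, so
$x.(M\bullet K)\in P^-$ by (IL). Thus $N\bullet x.(M\bullet K)\in\SN$, and
(IR) gives the claim.

\smallskip
The case of $D_1\land D_2$. For all $K\in\Phi_1(P)^-$ we have
$\Fst[K]\in\Phi(P)^-$, and so $N\bullet\Fst[K]\in\SN$. By (IR),
$(N\bullet\Fst[\alpha]).\alpha\in\Phi_1(P)^+$. By the induction hypothesis,
$m_1$ sends this term into $\Phi_1(Q)^+$. In the same way the second
component is in $\Phi_2(Q)^+$, so the pair is in $\Phi(Q)^+$.

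\smallskip
The case of $D_1\lor D_2$. Let $K\in\Phi(Q)^-$. For all $N'\in\Phi_1(P)^+$,
the induction hypothesis gives $\ang{m_1\{N'\}}\Inl\in\Phi(Q)^+$. By (Cut)
and (IL), the coterm $K_1=y.(\ang{m_1\{y\}}\Inl\bullet K)$ is in
$\Phi_1(P)^-$. In the same way $K_2=z.(\ang{m_2\{z\}}\Inr\bullet K)$ is in
$\Phi_2(P)^-$. Hence $N\bullet[K_1,K_2]\in\SN$, and (IR) gives the claim.

\smallskip
The case of $\neg D_1$. The polarity of $X$ is reversed in $D_1$, so the
induction hypothesis applies with $P$ and $Q$ exchanged. For all
$N'\in\Phi_1(Q)^+$ it gives $m\{N'\}\in\Phi_1(P)^+$, and so
$\Not\ang{m\{N'\}}\in\Phi(P)^-$. By (Cut) and (IL), the coterm
$K=z.(N\bullet\Not\ang{m\{z\}})$ is in $\Phi_1(Q)^-$. Hence
$[K]\Not\in\Phi(Q)^+$.

\smallskip
The case of $\mu Y.D$. Take $Y$ fresh. The annotation in the clause is
$E=\mu Y.D\sigma[B/X]$. Its body $D\sigma[B/X]$ is a $Y$-instance of $D$, and
the type $D\sigma[E/Y]$ of the recursive call is an $X$-instance of $D$. Put
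\[
R=\Phi(Q),\qquad \Psi(-)=\sem{D}\rho[X\mapsto -,\,Y\mapsto R].
\]
For all $N'\in\Psi(P)^+$, the induction hypothesis (1a) gives
$m\{N'\}\in\Psi(Q)^+$. The induction hypothesis (2b), for $D$, $Y$ and
$\rho[X\mapsto Q]$, then gives $\In^E\ang{m\{N'\}}\in R^+$. By (Cut) and
(IL), the coterm $K=z.(\In^E\ang{m\{z\}}\bullet\alpha)$ satisfies
$\alpha.K:\Psi(P)\to R$. So for all $L\in R^-$ we have
$\Itr^E_\alpha[K,L]\in\Phi(P)^-$, with invariant $R$. Hence
$N\bullet\Itr^E_\alpha[K,L]\in\SN$, and (IR) for $R$ gives the claim.

\smallskip
The case of $\nu Y.D$. Take $Y$ fresh. Now $E=\nu Y.D\sigma[A/X]$, and the
two types in the clause are again instances of $D$. Put
\[
R=\Phi(P),\qquad \Psi(-)=\sem{D}\rho[X\mapsto -,\,Y\mapsto R].
\]
Let $N'\in R^+$. For all $K\in\Psi(P)^-$, the induction hypothesis (2a), for
$D$, $Y$ and $\rho[X\mapsto P]$, gives $\Out^E[K]\in R^-$. By (Cut) and (IR),
$(N'\bullet\Out^E[\alpha]).\alpha\in\Psi(P)^+$. By the induction hypothesis
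(1a), the term $M'=m\{(z\bullet\Out^E[\alpha]).\alpha\}$ therefore satisfies
$z.M':R\to\Psi(Q)$. Since $N\in R^+$, we have
$\Coitr^E_z\ang{M',N}\in\Phi(Q)^+$, with invariant $R$.

\medskip\noindent
\emph{Claim} (2). We prove (2a), of which (2b) is the dual. The coterm
$\Out^{\nu X.C'}[K]$ is in $\SN$. By Definition~\ref{def:int}, it suffices to
show
\[
\Coitr^A_x\ang{M,N}\bullet\Out^{\nu X.C'}[K]\in\SN
\]
whenever $x.M:R\to\Phi(R)$ and $N\in R^+$. We rename $X$ so that it is not
free in $A$. The only root reduct of this statement is
\[
N\bullet x.(m\{M\}\bullet K),\qquad\text{where }
m=\Mono^{X.C'}_{A,\nu X.C',f}\text{ and }f=z.\Coitr^A_x\ang{M,z}.
\]
Definition~\ref{def:int} gives $f:R\to Q$. For all $N'\in R^+$ we have
$M[N'/x]\in\Phi(R)^+$, so $m\{M[N'/x]\}\in\Phi(Q)^+$ by (1a), and so
$m\{M[N'/x]\}\bullet K\in\SN$. As $x$ is free in neither $f$ nor $K$, (IL)
gives $x.(m\{M\}\bullet K)\in R^-$. The root reduct is thus in $\SN$ by
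(Cut), and Lemma~\ref{lem:exp} finishes the proof.
\end{proof}

A simultaneous substitution $\theta$ \emph{respects} $\Gamma,\Delta$ under
$\rho$ if $x\theta\in(\sem{A}\rho)^+$ for each $x:A$ in $\Gamma$ and
$\alpha\theta\in(\sem{A}\rho)^-$ for each $\alpha:A$ in $\Delta$.

\begin{prop}[Adequacy]\label{prop:adeq}
Let $\theta$ respect $\Gamma,\Delta$ under $\rho$.
\begin{enumerate}[\rm(1)]
\item If $\tj{M}{A}$ is derivable, then $M\theta\in(\sem{A}\rho)^+$.
\item If $\cj{K}{A}$ is derivable, then $K\theta\in(\sem{A}\rho)^-$.
\item If $\Gamma\mid S\vdash\Delta$ is derivable, then $S\theta\in\SN$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the derivation, for all $\rho$ and $\theta$. The axioms
hold by the assumption on $\theta$. The rules $(\mathit{Cut})$,
$(\mathit{IR})$ and $(\mathit{IL})$ follow from the properties with the same
names; for the last two we extend $\theta$ at the bound name. The rules for
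$\land$, $\lor$ and $\neg$ follow from Definition~\ref{def:int}.

For $(\nu R)$, put $R=\sem{B}\rho$. The induction hypothesis, with $\theta$
extended at $x$, and \eqref{eq:subst} give
$x.(M\theta):R\to\sem{A}\rho[X\mapsto R]$. We also have $N\theta\in R^+$, so
Definition~\ref{def:int} applies with invariant $R$. The rule $(\nu L)$
follows from \eqref{eq:subst} and Lemma~\ref{lem:main}~(2a) with $C'=C=A$.
The rules $(\mu L)$ and $(\mu R)$ are dual.
\end{proof}

\begin{thm}[Strong normalization of $\DCmu$]\label{thm:main}
All terms, coterms and statements that can be typed in $\DCmu$ are in $\SN$.
\end{thm}

\begin{proof}
Take any environment $\rho$. By (Ax), the identity substitution respects all
$\Gamma,\Delta$ under $\rho$. By Proposition~\ref{prop:adeq}, a typable
expression lies in $\SN$ or in a part of a candidate, which is contained in
$\SN$.
\end{proof}

\section{The Second-Order Dual Calculus $\DCtwo$}\label{sec:two}

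The system $\DCtwo$ \cite{Tzevelekos,KT} has $\forall X.A$ and $\exists X.A$
in place of the inductive and coinductive types. A term $\ang{M}\mathtt a$
has type $\forall X.A$ if $M$ has type $A$ and $X$ is not free in
$\Gamma,\Delta$. A coterm $\mathtt a[K]$ has type $\forall X.A$ if $K$ has
type $A[B/X]$ for some $B$. The new reduction rule is
$\ang{M}\mathtt a\bullet\mathtt a[K]\red M\bullet K$. The type $\exists X.A$
has the dual constructors $\mathtt e[K]$ and $\ang{M}\mathtt e$, with the
dual rules.

\begin{thm}[Strong normalization of $\DCtwo$]
No infinite reduction sequence starts from an expression typable in $\DCtwo$.
\end{thm}

\begin{proof}
Section~\ref{sec:cand} applies as it stands. In Definition~\ref{def:int},
interpret $\forall X.A$ by the completion of
\[
\cV=\{\ang{M}\mathtt a\mid M\in\Phi(R)^+\text{ for all }R\},\qquad
\cW=\{\mathtt a[K]\mid K\in\Phi(R)^-\text{ for some }R\},
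\]
and interpret $\exists X.A$ dually. The cuts between $\cV$ and $\cW$ are in
$\SN$ by Lemma~\ref{lem:exp}. In Proposition~\ref{prop:adeq}, the right rule
for $\forall$ holds because $\theta$ respects $\Gamma,\Delta$ under every
$\rho[X\mapsto R]$. The left rule holds by \eqref{eq:subst} with
$R=\sem{B}\rho$. The rules for $\exists$ are dual, and we conclude as in
Theorem~\ref{thm:main}.
\end{proof}

\section{The Call-by-Value and Call-by-Name $\DCmu$}\label{sec:cbv}

These systems have $\varsigma$-rules that $\DCmu$ lacks, so
Theorem~\ref{thm:main} does not cover them directly. We replace
Section~\ref{sec:cand} by candidates generated from values by
biorthogonality, a known device (see \cite{Munch,DJA}), and reuse
Section~\ref{sec:sn}.

\begin{defi}[Call-by-value and call-by-name reduction \cite{KT}]
\emph{Values} $V$ and \emph{frames} $F$ are generated by
\begin{align*}
V&::=x\mid\ang{V,V}\mid\ang{V}\Inl\mid\ang{V}\Inr\mid[K]\Not\mid
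 \In^{\mu X.A}\ang{V}\mid\Coitr^A_x\ang{M,V},\\
F&::=\ang{\Box,N}\mid\ang{V,\Box}\mid\ang{\Box}\Inl\mid\ang{\Box}\Inr\mid
 \In^{\mu X.A}\ang{\Box}\mid\Coitr^A_x\ang{M,\Box}.
\end{align*}
Call-by-value reduction uses the rules of Definition~\ref{def:red}, where in
every $\beta$-rule other than $(\beta R)$ the term on the left of the redex
must be a value. It also has the rule
\[
(\varsigma)\qquad F[M]\red(M\bullet x.(F[x]\bullet\alpha)).\alpha
\qquad(M\text{ not a value, $x$ and $\alpha$ fresh}).
\]
All rules may be applied anywhere. Call-by-name reduction is the image of
call-by-value reduction under $(-)^\circ$. The \emph{weak} systems omit the
$\varsigma$-rules.
\end{defi}

In this section, $\SN$ and root reducts refer to call-by-value reduction. A
reduct of a value is a value with the same outermost constructor.
Substituting values for variables, or coterms for covariables, preserves both
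values and non-values, and therefore preserves reduction. A value, an
abstraction or a coterm is in $\SN$ if its immediate subexpressions are.

\begin{lem}\label{lem:vexp}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Lemma~\ref{lem:exp} holds when $M$ is a value or an abstraction.
\item If $M\bullet x.(F[x]\bullet K)\in\SN$, where $x$ is fresh, then
$F[M]\bullet K\in\SN$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Repeat the proof of Lemma~\ref{lem:exp}. The rule $(\varsigma)$ never
applies to $M$ itself, and $(\beta L)$ substitutes only values. One point
changes. If $M$ is an abstraction, an $(\eta L)$-step on $K$ itself need not
give a root reduct. But then $(\beta R)$ is the only root rule whatever $K$
is, so this step can be treated like a step inside $K$.

(2) We use induction on the reduction of $T=M\bullet x.(F[x]\bullet K)$. If
$M$ is a value, then $T\red F[M]\bullet K$. Otherwise $F[M]\bullet K$ has no
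root reduct, and we consider its other one-step reducts. A step inside $M$,
$F$ or $K$ is also a step of $T$, so the induction hypothesis applies. The
only remaining step is $(\varsigma)$, which gives
$(M\bullet x.(F[x]\bullet\alpha)).\alpha\bullet K$. The body of this
abstraction is in $\SN$, because substituting $K$ for $\alpha$ in it yields
$T$. The only root reduct is $T$, so (1) applies.
\end{proof}

Let $\cV\subseteq\SN$ be a set of values. The \emph{v-candidate} $P$
generated by $\cV$ is defined by
\begin{align*}
P^-&=\{K\mid V\bullet K\in\SN\text{ whenever $V$ is a variable or }V\in\cV\},\\
P^+&=\{M\mid M\bullet K\in\SN\text{ for all }K\in P^-\}.
\end{align*}

\begin{lem}\label{lem:vcand}
\leavevmode
\begin{enumerate}[\rm(1)]
\item This $P$ satisfies Definition~\ref{def:cand}, and $\cV\subseteq P^+$.
\item Let $P$ and $Q$ be v-candidates. If $F[V]\in Q^+$ for all values
$V\in P^+$, then $F[M]\in Q^+$ for all $M\in P^+$.
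\end{enumerate}
\end{lem}

\begin{proof}
(1) By definition, (Cut) holds, $P^-\subseteq\SN$, and $P^+$ contains $\cV$
and the variables. The rest follows from Lemma~\ref{lem:vexp}~(1). The cut
$V\bullet\alpha$ has no root reduct, which gives (Ax). In (IR) and (IL), the
assumption implies $S\in\SN$ by (Ax). The only root reduct of
$(S).\alpha\bullet K$ is $S[K/\alpha]$, which gives (IR). The only root
reduct of $V\bullet x.(S)$ is $S[V/x]$. This gives (IL), even if its
assumption is made only for the values in $P^+$.

(2) Let $K\in Q^-$. This stronger form of (IL) gives
$x.(F[x]\bullet K)\in P^-$. Hence $F[M]\bullet K\in\SN$ by (Cut) and
Lemma~\ref{lem:vexp}~(2).
\end{proof}

\begin{thm}[Strong normalization of the call-by-value and call-by-name $\DCmu$]
No infinite call-by-value or call-by-name reduction sequence starts from an
expression typable in $\DCmu$.
\end{thm}

\begin{proof}
In Definition~\ref{def:int}, let all candidates be v-candidates, keep only
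the values in each $\cV$, and let $\sem{C}\rho$ be the v-candidate generated
by $\cV$. Equation~\eqref{eq:subst} holds as before. We have
$\cW\subseteq(\sem{C}\rho)^-$ by Lemma~\ref{lem:vexp}~(1) and the check that
follows Definition~\ref{def:int}; a cut of a variable with a member of $\cW$
has no root reduct.

Lemma~\ref{lem:vcand}~(2) shows that the non-values removed from $\cV$ for
$\land$, $\lor$ and $\nu$ still belong to $(\sem{C}\rho)^+$. For $\land$,
apply it to $\ang{V,\Box}$ and then to $\ang{\Box,N}$. For $\lor$, apply it
to the two injections. For $\nu$, apply it to $\Coitr^E_x\ang{M,\Box}$ and
the invariant. Nothing was removed for $\neg$.

The proofs of Lemma~\ref{lem:main}~(1a) and (1b) use only these memberships,
Definition~\ref{def:cand} and the induction hypothesis, so they are
unchanged. In (2a), the coiterator to be tested is now a value, so
Lemma~\ref{lem:vexp}~(1) can replace Lemma~\ref{lem:exp}. The same
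replacement proves (2b) when $M$ is a value, and Lemma~\ref{lem:vcand}~(2)
for the frame $\In^{\mu X.C'}\ang{\Box}$ extends it to all $M$.
Proposition~\ref{prop:adeq} and Theorem~\ref{thm:main} then follow as before.

Since $(-)^\circ$ preserves typability, the call-by-name case follows from
the call-by-value case.
\end{proof}

The theorem also covers the weak systems, since they have fewer rules.

\begin{rem}
In \cite[Section 7]{KT}, the full call-by-value system is reduced to the weak
one by a translation $(-)^\circledast$. That argument asks for a weak
reduction from $\ang{M^\circledast}\Inl$ to $(\ang{M}\Inl)^\circledast$. For
$M=(y\bullet\beta).\alpha$ with $\alpha\neq\beta$, the first term is normal
in the weak system and reaches the second only by $(\varsigma)$. For this
reason we have given a direct proof.
\end{rem}

\section{Conclusion}

We have proved strong normalization of $\DCmu$ inside the calculus itself.
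One fixed point construction handles non-deterministic cuts, and one
induction on types handles $\Mono$, $\In$ and $\Out$. The same interpretation
gives the normalization theorems of \cite{KT} for $\DCtwo$ and for the
call-by-value and call-by-name systems. The Church--Rosser properties studied
there are outside the scope of this paper.

\begin{thebibliography}{99}

\bibitem{Baelde} D.~Baelde. Least and greatest fixed points in linear logic.
\emph{ACM Transactions on Computational Logic} 13(1), 2012.

\bibitem{BB} F.~Barbanera and S.~Berardi. A symmetric lambda calculus for
classical program extraction. \emph{Information and Computation}
125(2):103--117, 1996.

\bibitem{DN} R.~David and K.~Nour. Why the usual candidates of reducibility
do not work for the symmetric $\lambda\mu$-calculus. \emph{Electronic Notes
in Theoretical Computer Science} 140, 2005. arXiv:0905.1554.

\bibitem{CF} M.~Devesas Campos and M.~Fiore. Classical logic with Mendler
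induction. \emph{Journal of Logic and Computation} 30, 2020.

\bibitem{DGLL} D.~Dougherty, S.~Ghilezan, P.~Lescanne and S.~Likavec. Strong
normalization of the dual classical sequent calculus. In \emph{LPAR 2005},
LNCS 3835, pages 169--183.

\bibitem{DA} P.~Downen and Z.~M.~Ariola. Classical (co)recursion: mechanics.
arXiv:2103.08521, 2021.

\bibitem{DJA} P.~Downen, P.~Johnson-Freyd and Z.~M.~Ariola. Abstracting
models of strong normalization for classical calculi. \emph{Journal of
Logical and Algebraic Methods in Programming} 111, 2020.

\bibitem{GLT} J.-Y.~Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}.
Cambridge University Press, 1989.

\bibitem{KT} D.~Kimura and M.~Tatsuta. Call-by-value and call-by-name dual
calculi with inductive and coinductive types. \emph{Logical Methods in
Computer Science} 9(1:14):1--38, 2013.

\bibitem{LM} S.~Lengrand and A.~Miquel. Classical $F_\omega$, orthogonality
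and symmetric candidates. \emph{Annals of Pure and Applied Logic} 153:3--20,
2008.

\bibitem{Matthes} R.~Matthes. \emph{Extensions of System F by Iteration and
Primitive Recursion on Monotone Inductive Types}. PhD thesis, LMU Munich,
1998.

\bibitem{Munch} G.~Munch-Maccagnoni. Focalisation and classical
realisability. In \emph{CSL 2009}, LNCS 5771.

\bibitem{Parigot} M.~Parigot. Strong normalization of second order symmetric
$\lambda$-calculus. In \emph{FSTTCS 2000}, LNCS 1974, pages 442--453.

\bibitem{TM} A.~Tiu and A.~Momigliano. Cut elimination for a logic with
induction and co-induction. \emph{Journal of Applied Logic} 10(4), 2012.
arXiv:1009.6171.

\bibitem{Tzevelekos} N.~Tzevelekos. Investigations on the dual calculus.
\emph{Theoretical Computer Science} 360:289--326, 2006.

\bibitem{Wadler} P.~Wadler. Call-by-value is dual to call-by-name. In
\emph{ICFP 2003}, pages 189--201.

\end{thebibliography}

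\end{document}
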